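\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{proc}{Procedure}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\hk}{\hat{k}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\FDP}{\mathrm{FDP}}

\title{Sequential Selection Procedures under Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{ForwardStop} rule of G'Sell, Wager, Chouldechova and Tibshirani
rejects an initial block of an ordered list of hypotheses. It controls the false
discovery rate (FDR) when the null $p$-values are independent, and its authors
left the dependent case open. We show that lowering its threshold from
$\alpha k$ to $\alpha k-3\sqrt{(d+1)\alpha k}$ gives FDR control at level
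$\alpha$, in finite samples, for all $d$-dependent $p$-values. The correction is
of lower order than the threshold, and its size is optimal up to a constant for
every $d\ge1$. A similar result holds for positively correlated Gaussian
statistics and for general accumulation tests. We also find the worst-case FDR
inflation of the uncorrected rule. It is $2\log d+O(\log\log d)$ under
$d$-dependence, and $2\log m+O(1)$ for $m$ arbitrarily dependent $p$-values.
\end{abstract}

\noindent\emph{Keywords:} false discovery rate, ordered testing, local
dependence, accumulation test

\section{Introduction}

Let $H_1,\dots,H_m$ be null hypotheses listed in a given order, with $p$-values
$p_1,\dots,p_m$. We consider rules that choose an index $\hk$ and reject exactly
the first $\hk$ hypotheses. For this problem \citet{gsell} proposed
\emph{ForwardStop},
\begin{equation}\label{eq:FS}
\hk_F=\max\Big\{k:\ -\sum_{i=1}^k\log(1-p_i)\le\alpha k\Big\},
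\qquad \max\emptyset=0 .
\end{equation}
Their main result (Theorem 2) is that its false discovery rate \citep{BH} is at
most $\alpha$ if, given the non-null $p$-values, the null ones are independent
and uniform. They conclude by asking for a theory that allows dependence.

This paper gives such a theory. We propose a modification of \eqref{eq:FS} that
keeps the level $\alpha$ under dependence and has the same power to first order.
We also determine how far \eqref{eq:FS} itself can exceed its level.

\subsection{Dependence along a Testing Path}

Independence fails already in the application that motivated
\emph{ForwardStop}. \citet{gsell} describe the null $p$-values of the spacing
test for least-angle regression as $1$-dependent, and run their rule on them
without a guarantee.

Write $N$ for the set of true nulls. Call $p$ \emph{super-uniform} if
$\PP[p\le t]\le t$ for all $t\ge0$. We study two kinds of dependence.

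\begin{itemize}
\item \textbf{Local dependence} $(\mathrm L_d)$, for an integer $d\ge0$.
Conditionally on some $\sigma$-field $\mathcal G$ that determines $N$, the null
$p$-values are super-uniform, and for every $a$ the vector $(p_i)_{i\le a}$ is
independent of $(p_i)_{i>a+d}$.
\item \textbf{Gaussian dependence} $(\mathrm G_\lambda)$. We have
$p_i=1-\Phi(Z_i)$ with $Z\sim\mathcal N(\mu,\Sigma)$, and $\mu_i\le0$ for
$i\in N$. The matrix $\Sigma$ has unit diagonal, nonnegative entries, and
largest eigenvalue at most $\lambda$.
\end{itemize}

With $\mathcal G$ trivial, $(\mathrm L_d)$ is ordinary $d$-dependence. No sign
condition or stationarity is imposed, and non-null $p$-values may depend on
nearby null ones. With $\mathcal G$ generated by the non-null $p$-values,
$(\mathrm L_0)$ contains the setting of \citet{gsell}. For $d\ge m-1$ the
dependence is arbitrary. Condition $(\mathrm G_\lambda)$ allows an unbounded
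range; for example, $\Sigma_{ij}=\rho^{|i-j|}$ with $0\le\rho<1$ satisfies it
with $\lambda=(1+\rho)/(1-\rho)$.

\subsection{Stopping Rules for Dependent $p$-Values}

Our proposal, \emph{MarginStop}, is
\begin{equation}\label{eq:MS}
\hk_M=\max\Big\{k:\ -\sum_{i=1}^k\log(1-p_i)\le\alpha k-\gamma\sqrt{\alpha k}\Big\}.
\end{equation}
It has $\FDR\le\alpha$ under $(\mathrm L_d)$ with $\gamma=3\sqrt{d+1}$, and
under $(\mathrm G_\lambda)$ with $\gamma=4\sqrt\lambda$ (Theorem~\ref{th:main}).
The level is not deflated, and the rule does not involve $m$. For $d\ge1$ the
guarantee is false if $\gamma\le\sqrt{d+1}/150$ (Theorem~\ref{th:need}). In
particular, it is false for \emph{ForwardStop} at every level $\alpha$.

The failure of \emph{ForwardStop} is nonetheless limited. Under $1$-dependence
its FDR is at most $6.5\alpha$. Under $(\mathrm L_d)$ the worst-case ratio
$\FDR/\alpha$ is $(2+o(1))\log d$ (Theorem~\ref{th:local}). Under arbitrary
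dependence it lies between $2\log m-7$ and $2\log m+2$ (Theorem~\ref{th:arb}).
To leading order, this is twice the factor of \citet{BY} for the
Benjamini--Hochberg procedure.

\subsection{Related Work}

\emph{ForwardStop} was followed by SeqStep \citep{BC}, the accumulation tests of
\citet{LB}, and Adaptive SeqStep \citep{LF}. \citet{KR} give simultaneous error
bounds along the path, and \citet{ramdas} enlarges the rejection sets of the
SeqStep rules. These guarantees rest on independence of the null $p$-values or
on a martingale substitute for it. \citet{FTTT} deal with the regression problem
by constructing $p$-values that are independent.

The closest work under dependence is that of \citet{LC}. They study Selective
SeqStep+, which rejects the $p$-values below a cutoff $c$ in an initial block.
They bound its FDR by $\alpha+c(1-\alpha)$ for exchangeable nulls, and by
$\{\alpha+c(1-\alpha)\}\log m$ under arbitrary dependence, leaving the sharpness
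of the latter open. They also prove approximate control for nearly independent
$p$-values. \citet{zhang} shows that the related knockoff+ threshold can fail
badly under dependence, and studies correction factors.

\citet{LGSF} reject an initial block and control the FDR under arbitrary
dependence, but their rule stops at the first $p$-value above its critical
value. Their other procedures, and those of \citet{fisher}, \citet{NF} and
\citet{GGLS}, allow various forms of dependence but do not reject an initial
block. We know of no earlier finite-sample FDR bound for \eqref{eq:FS} under
local or arbitrary dependence.

Several of our tools are borrowed. Splitting a $d$-dependent sequence into $d+1$
independent subsequences goes back to \citet{hoeffding}. Exponential
supermartingales were used for ordered testing by \citet{KR}. Bounding the false
discovery proportion by a supremum over the nulls alone is the idea of
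\citet{su}. Lemma~\ref{le:quad} extends the factor-of-two bound for averages of
$p$-values \citep{ruschendorf,meng}.

\subsection{Outline of this paper}

Section~\ref{sec:margin} develops \emph{MarginStop} and shows that its margin
has the right order. It also disproves a conjecture of \citet{LB} on
accumulation tests. Section~\ref{sec:FS} treats \emph{ForwardStop} itself. The
proofs are collected in Appendix~\ref{sec:proofs}.

\section{False Discovery Rate Control for Dependent Ordered Hypotheses}
\label{sec:margin}

Fix $\alpha\in(0,1)$, and let $V(k)=|N\cap\{1,\dots,k\}|$. The false discovery
proportion of a rule $\hk$ is $\FDP=V(\hk)/\max\{\hk,1\}$, and
$\FDR=\E[\FDP]$.

Following \citet{LB}, we allow a general accumulation function. Let
$h:[0,1]\to[0,\infty]$ be nondecreasing with $\int_0^1h=1$, and put
\[
Y_i=h(p_i),\qquad S_k=\sum_{i=1}^kY_i,\qquad S_k=0\ \text{ for }k\le0 .
\]
Let $\kappa\ge1$ be a constant such that
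\begin{equation}\label{eq:kappa}
\int_0^1e^{-th(u)}\,du\le e^{-t+\kappa t^2/2}\qquad\text{for all }t\ge0 .
\end{equation}
Since $e^{-x}\le1-x+x^2/2$ for $x\ge0$, we may take $\kappa=\int h^2$ whenever
this is finite. For $h(u)=-\log(1-u)$ the left side equals $1/(1+t)$, and we may
take $\kappa=1$.

\subsection{A Stopping Rule with a Margin}

The proof of \citet{gsell} runs a martingale backwards in time, and dependence
destroys that martingale. One could try instead to bound $V(k)-S_k$ for all $k$
at once. By the law of the iterated logarithm, this needs a margin of larger
order than $\sqrt k$. It also leaves a failure probability that has to be
subtracted from $\alpha$.

We avoid both costs by using the fact that $\hk$ is a \emph{last} crossing. A
downward fluctuation of $S_k$ is harmful only if no later crossing occurs. The
next lemma says that conditioning on this does not make the fluctuation more
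likely, up to a lag of $d$ steps.

\begin{lemma}\label{le:last}
Let $\psi(1),\dots,\psi(m)$ be real numbers, let
$\hk=\max\{k:S_k\le\psi(k)\}$, and let $J\subseteq\{1,\dots,m\}$ be nonempty.
Under $(\mathrm L_d)$, with all probabilities conditional on $\mathcal G$,
\[
\PP[\hk\in J]\ \le\ \PP[\hk\le\max J]\ \cdot\
\PP[S_{k-d}\le\psi(k)\text{ for some }k\in J].
\]
Under $(\mathrm G_\lambda)$ the same inequality holds with $d=0$.
\end{lemma}

A margin of order $\sqrt k$ leaves the FDP a slack of order $\hk^{-1/2}$. By
Lemma~\ref{le:last}, fluctuations at scale $k$ cost a small multiple of
$k^{-1/2}\,\PP[\hk\le k]$. Summed over geometric scales, these costs are smaller
than the expected slack. This leads to the following rule.

\begin{proc}[MarginStop]
Given $\gamma\ge0$, reject $H_1,\dots,H_{\hk_M}$, where
\[
\hk_M=\max\big\{k\in\{1,\dots,m\}:\ S_k\le\alpha k-\gamma\sqrt{\alpha k}\big\}.
\]
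\end{proc}

\begin{theo}\label{th:main}
Let $h$ satisfy \eqref{eq:kappa}. Suppose that either
\begin{itemize}
\item[(a)] $(\mathrm L_d)$ holds and $\gamma\ge3\sqrt{\kappa(d+1)}$, or
\item[(b)] $(\mathrm G_\lambda)$ holds and $\gamma\ge4\sqrt{\kappa\lambda}$.
\end{itemize}
Then MarginStop has $\FDR\le\alpha$, for every $m$ and every arrangement of null
and non-null hypotheses.
\end{theo}

The cost in power can be bounded for each data set. Let $\hk_h(\alpha)$ be the
rule with $\gamma=0$, and let $0<\varepsilon<1$. Comparing thresholds gives
\[
\hk_h((1-\varepsilon)\alpha)\le\hk_M\le\hk_h(\alpha)
\quad\text{whenever}\quad
\hk_h((1-\varepsilon)\alpha)\ge\frac{\gamma^2}{\varepsilon^2\alpha}.
\]
Thus, if $\hk_h(\alpha)/m$ tends to a positive limit that is continuous in
$\alpha$, then $\hk_M/m$ has the same limit.

\subsection{The Size of the Margin}

Under independence, \emph{ForwardStop} needs no margin and SeqStep+ needs only a
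constant one. For \eqref{eq:FS}, a constant margin is no longer enough once
neighboring $p$-values may be dependent.

\begin{theo}\label{th:need}
Let $h(u)=-\log(1-u)$, $d\ge1$ and $\alpha\in(0,1)$. Let $\psi$ be any sequence
with
\[
\frac{\alpha k-\psi(k)}{\sqrt{\alpha k}}\longrightarrow\gamma,
\qquad 0\le\gamma\le\frac{\sqrt{d+1}}{150}.
\]
Then there are $m$ and $d$-dependent $p$-values, uniform on $N$ and equal to $0$
off $N$, for which the rule $\max\{k:S_k\le\psi(k)\}$ has $\FDR>\alpha$.
\end{theo}

So for uniform nulls, the margin needed in \eqref{eq:MS} has order
$\sqrt{d\alpha k}$ for every $d\ge0$. The case $d=0$ is the theorem of
\citet{gsell}, and the cases $d\ge1$ are Theorems~\ref{th:main}
and~\ref{th:need}.

\emph{MarginStop} cannot stop at a positive index below $\gamma^2/\alpha$. For
$d=1$ and $\alpha=0.1$ this bound is $180$, so the rule is meant for problems
with many discoveries. When few are expected, one can run \emph{ForwardStop} at
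the reduced level given by Theorem~\ref{th:local}.

\subsection{Accumulation Functions with Finite Variance}

Theorem~\ref{th:main} gives exact FDR control for any nondecreasing $h$ with a
finite second moment, even if $h$ is unbounded. For independent $p$-values,
\citet[Conjecture 1]{LB} proposed a different guarantee under this moment
condition: if $\int h^2\le C$, then $\hk=\hk_h(\alpha)$ should satisfy
\begin{equation}\label{eq:conj}
\E\big[V(\hk)\big/(C/\alpha+\hk)\big]\le\alpha .
\end{equation}

\begin{prop}\label{pr:conj}
For every $\alpha\in(0,1/3]$ there are $m$ and a bounded nondecreasing
accumulation function $h$ for which \eqref{eq:conj} fails, with $C=\int h^2$ and
independent uniform $p$-values.
\end{prop}

\section{ForwardStop without a Margin}\label{sec:FS}

In this section $h(u)=-\log(1-u)$, so that $Y_i\ge p_i$.

\subsection{Arbitrary Dependence}

We first bound the contribution of an interval of stopping points.

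\begin{lemma}\label{le:quad}
Let $N$ be fixed, and suppose only that each null $p$-value is super-uniform.
For $a\le b$ with $V(a)\ge1$,
\[
\E\left[\frac{V(\hk_F)}{\hk_F}\,;\ a\le\hk_F\le b\right]
\le\alpha\left(2+\log\frac ba+\log\frac{V(b)}{V(a)}\right).
\]
\end{lemma}

The two logarithms reflect two mechanisms. Non-null $p$-values can end the list
just when the nulls look smallest, and a run of strongly dependent nulls can be
small together. The following theorem shows that both can act at once.

\begin{theo}\label{th:arb}
Under the assumptions of Lemma~\ref{le:quad}, ForwardStop has
$\FDR\le\alpha(2\log m+2)$. For every $m$ there is a family of distributions,
indexed by $\alpha$ and with uniform nulls, for which
$\liminf_{\alpha\to0}\FDR/\alpha\ge2\log m-7$.
\end{theo}

\subsection{Local Dependence}

Let $c_d$ be the supremum of $\FDR/\alpha$ for \emph{ForwardStop}, taken over
all $m$, all $\alpha$, and all distributions satisfying $(\mathrm L_d)$. Running
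the rule at level $\alpha/c_d$ controls the FDR at level $\alpha$.

\begin{theo}\label{th:local}
We have $2\le c_1\le6.5$, and $c_d\le8\log d+14$ for all $d\ge1$. Moreover,
there is an absolute constant $C$ such that for all $d\ge1$
\[
2\log(d+1)-7\ \le\ c_d\ \le\ 2\log d+\log\log(3d)+C .
\]
\end{theo}

Our value of $C$ is very large. The last bound identifies the leading term,
while the explicit bounds are the ones to use in practice.

\section{Conclusions}

Ordered FDR control does not require independence. Under local dependence, or
positive Gaussian dependence with bounded spectrum, a square-root margin keeps
the nominal level and the first-order power. Under local dependence no smaller
order of margin suffices for the \emph{ForwardStop} statistic. Without a margin,
the loss is logarithmic in the range of dependence and does not grow with $m$.

Several questions remain. The constants in Theorems~\ref{th:main}
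and~\ref{th:need} are far apart, and we do not know $c_1$ exactly. We also do
not know whether the $\log\log$ term in Theorem~\ref{th:local} is needed.
Finally, $(\mathrm L_d)$ concerns the non-null $p$-values as well as the null
ones, and we have not verified it for the spacing test.

\begin{thebibliography}{99}\small
\bibitem[Barber and Cand\`es(2015)]{BC} Barber, R.~F. and Cand\`es, E.~J.
(2015). Controlling the false discovery rate via knockoffs. \emph{Ann. Statist.}
43.
\bibitem[Benjamini and Hochberg(1995)]{BH} Benjamini, Y. and Hochberg, Y.
(1995). Controlling the false discovery rate: a practical and powerful approach
to multiple testing. \emph{J. R. Statist. Soc. B} 57.
\bibitem[Benjamini and Yekutieli(2001)]{BY} Benjamini, Y. and Yekutieli, D.
(2001). The control of the false discovery rate in multiple testing under
dependency. \emph{Ann. Statist.} 29.
\bibitem[Chen et~al.(2015)]{CDP} Chen, W.-K., Dafnis, N. and Paouris, G. (2015).
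Improved H\"older and reverse H\"older inequalities for Gaussian random vectors.
\emph{Adv. Math.} 280.
\bibitem[Fisher(2021)]{fisher} Fisher, A. (2021). Online false discovery rate
control for LORD and SAFFRON under positive, local dependence. arXiv:2110.08161.
\bibitem[Fithian et~al.(2015)]{FTTT} Fithian, W., Taylor, J., Tibshirani, R. and
Tibshirani, R.~J. (2015). Selective sequential model selection.
arXiv:1512.02565.
\bibitem[Grandhi et~al.(2026)]{GGLS} Grandhi, A., Guo, W., Loh, J.~M. and
Sarkar, S. (2026). False discovery rate control in ordered sequential testing:
rejection-count and fallback procedures. arXiv:2611.20490.
\bibitem[G'Sell et~al.(2016)]{gsell} G'Sell, M.~G., Wager, S., Chouldechova, A.
and Tibshirani, R. (2016). Sequential selection procedures and false discovery
rate control. \emph{J. R. Statist. Soc. B} 78. arXiv:1309.5352.
\bibitem[Hoeffding(1963)]{hoeffding} Hoeffding, W. (1963). Probability
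inequalities for sums of bounded random variables. \emph{J. Amer. Statist.
Assoc.} 58.
\bibitem[Katsevich and Ramdas(2020)]{KR} Katsevich, E. and Ramdas, A. (2020).
Simultaneous high-probability bounds on the false discovery proportion in
structured, regression and online settings. \emph{Ann. Statist.} 48.
\bibitem[Lei and Fithian(2016)]{LF} Lei, L. and Fithian, W. (2016). Power of
ordered hypothesis testing. arXiv:1606.01969.
\bibitem[Li and Barber(2017)]{LB} Li, A. and Barber, R.~F. (2017). Accumulation
tests for FDR control in ordered hypothesis testing. \emph{J. Amer. Statist.
Assoc.} 112. arXiv:1505.07352.
\bibitem[Li and Cand\`es(2021)]{LC} Li, S. and Cand\`es, E.~J. (2021). Deploying
the conditional randomization test in high multiplicity problems.
arXiv:2110.02422.
\bibitem[Lynch et~al.(2017)]{LGSF} Lynch, G., Guo, W., Sarkar, S.~K. and Finner,
H. (2017). The control of the false discovery rate in fixed sequence multiple
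testing. \emph{Electron. J. Statist.} 11.
\bibitem[Meng(1994)]{meng} Meng, X.-L. (1994). Posterior predictive $p$-values.
\emph{Ann. Statist.} 22.
\bibitem[Newman and Wright(1982)]{NW} Newman, C.~M. and Wright, A.~L. (1982).
Associated random variables and martingale inequalities. \emph{Z. Wahrsch. Verw.
Gebiete} 59.
\bibitem[Nguyen and Fithian(2025)]{NF} Nguyen, D.~T. and Fithian, W. (2025).
Controlling the false discovery rate under a non-parametric graphical dependence
model. arXiv:2506.24126.
\bibitem[Pitt(1982)]{pitt} Pitt, L.~D. (1982). Positively correlated normal
variables are associated. \emph{Ann. Probab.} 10.
\bibitem[Ramdas(2026)]{ramdas} Ramdas, A. (2026). Anchored multiple testing: a
transparent use of e-closure to improve FDR procedures. arXiv:2610.11279.
\bibitem[R\"uschendorf(1982)]{ruschendorf} R\"uschendorf, L. (1982). Random
variables with maximum sums. \emph{Adv. Appl. Probab.} 14.
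\bibitem[Su(2018)]{su} Su, W.~J. (2018). The FDR-linking theorem.
arXiv:1812.08965.
\bibitem[Tak\'acs(1967)]{takacs} Tak\'acs, L. (1967). \emph{Combinatorial
Methods in the Theory of Stochastic Processes}. Wiley.
\bibitem[Zhang(2026)]{zhang} Zhang, X. (2026). Mirror and knockoff+ thresholds
under dependence. arXiv:2607.17084.
\end{thebibliography}

\appendix
\section{Proofs}\label{sec:proofs}

Under $(\mathrm L_d)$ we condition on $\mathcal G$ throughout, so $N$ is fixed.
We write $K$ for the stopping index under study and $v_k=V(k)$, with $v_k=0$ for
$k\le0$. Let $i_1<i_2<\cdots$ be the elements of $N$, and put
$T_j=Y_{i_1}+\dots+Y_{i_j}$. Then $T_{v_k}\le S_k$. We call $j$ the \emph{rank}
of the null $i_j$. Under $(\mathrm L_d)$, nulls whose ranks lie in one residue
class modulo $d+1$ are mutually independent, because each is independent of all
the earlier ones.

We use three published results.
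\begin{itemize}
\item[(F1)] If $Z$ is Gaussian with nonnegative covariances, then
$\mathrm{Cov}(f(Z),g(Z))\ge0$ for square-integrable, coordinatewise
nondecreasing $f$ and $g$ \citep{pitt}.
\item[(F2)] If $Z$ is centered Gaussian with unit variances and covariance
$\Sigma\preceq\lambda I$, then
$\E\prod_if_i(Z_i)\le\prod_i(\E f_i(Z_i)^\lambda)^{1/\lambda}$ for measurable
$f_i\ge0$ \citep[Theorem 1]{CDP}.
\item[(F3)] If $\Gamma_q$ are the partial sums of independent standard
exponentials, then $\PP[\Gamma_q\ge q/x\text{ for all }q\ge1]=1-1/x$ for
$x\ge1$. This is the ballot theorem \citep{takacs}.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{le:last}]
Let $b=\max J$. For $k\in J$ define
\begin{align*}
R_k&=\Big\{\textstyle\sum_{i=k+1}^lY_i>\psi(l)-\psi(k)\text{ for all }k<l\le m\Big\},\\
E_k&=\{S_{l-d}\le\psi(l)\text{ for some }l\in J\text{ with }l\le k\},
\end{align*}
and let $q=\PP[E_b]$, so that $\PP[E_k]\le q$. Let $\tau$ be the largest
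$k\in J$ for which $R_k$ holds, with $\tau=0$ if there is none. The event
$\{\tau=k\}$ is determined by $(p_i)_{i>k}$, and $E_k$ by $(p_i)_{i\le k-d}$.
Under $(\mathrm L_d)$ they are independent.

Suppose $K\in J$. Then $S_K\le\psi(K)$ and $S_l>\psi(l)$ for $l>K$, so $R_K$
holds. Hence $\tau\ge K$ and $E_\tau$ holds. This gives
\[
\PP[K\in J]\le q\,\PP[\tau>0].
\]
Suppose next that $\tau=k>0$ and $E_k$ fails. Then $S_l\ge S_{l-d}>\psi(l)$ for
every $l\in J$ with $l\le k$, including $l=k$. Together with $R_k$, this gives
$S_l>\psi(l)$ for all $l>k$. So $K<k$ and $K\notin J$, and therefore
\[
\PP[K\le b]-\PP[K\in J]\ge(1-q)\,\PP[\tau>0].
\]
The two displays yield $(1-q)\PP[K\in J]\le q(\PP[K\le b]-\PP[K\in J])$, which
is the claim.

Under $(\mathrm G_\lambda)$, each $S_k$ is nonincreasing in $Z$. The event
$\{S_k\le\psi(k)\text{ for some }k\in J\}$ is thus increasing, and $\{K\le b\}$
is decreasing. Their intersection contains $\{K\in J\}$, so (F1) gives the
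claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
In case (a), let $(A,B,r)=(3,\tfrac12,2)$ and $D=d+1$. In case (b), let
$(A,B,r)=(4,1,\sqrt2)$, $D=\lambda$ and $d=0$. Condition \eqref{eq:kappa}
survives an increase of $\kappa$, so we may assume $\gamma=A\sqrt\Delta$ with
$\Delta=\kappa D\ge1$. Put
\[
s_k=\sqrt{\alpha k/\Delta},\qquad
\psi(k)=\Delta(s_k^2-As_k),\qquad
g(k)=\Big(\frac{v_k}{\alpha k}-1+\frac B{s_k}\Big)_+ .
\]
Then $\psi$ is the threshold of the procedure, and $K\ge1$ implies $s_K\ge A$.

\emph{Step 1: reduction to one scale.} For $\sigma\ge A$, let
$I(\sigma)=\{k\le m:\sigma\le s_k<r\sigma\}$. We will show that
\begin{equation}\label{eq:cell}
\int_0^\infty\PP\big[g(k)>x\text{ and }S_{k-d}\le\psi(k)
\text{ for some }k\in I(\sigma)\big]\,dx\le\frac\eta\sigma,
\qquad\eta=\frac{B(r-1)}{r^2}.
\end{equation}
Assume this for now. Apply Lemma~\ref{le:last} to
$J=\{k\in I(\sigma):g(k)>x\}$ and integrate over $x$. For nonempty $I(\sigma)$
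we obtain
\[
\E[g(K);K\in I(\sigma)]\le\frac\eta\sigma\,\PP[K\le\max I(\sigma)].
\]
Sum this over $\sigma=A,Ar,Ar^2,\dots$. If $K\ge1$, then $K\le\max I(\sigma)$
requires $\sigma>s_K/r$, and these $\sigma$ satisfy
$\sum\eta/\sigma\le\eta r^2/\{(r-1)s_K\}=B/s_K$. If $K=0$, the full sum is
$B/(rA)\le1$. Hence
\[
\E[g(K);K\ge1]\le\E[B/s_K;K\ge1]+\PP[K=0].
\]
Since $\FDP/\alpha-1\le(g(K)-B/s_K)\ind\{K\ge1\}-\ind\{K=0\}$, the theorem
follows.

\emph{Step 2: proof of \eqref{eq:cell} in case (a).} Here $\eta=1/8$. Let
$\theta=3/(2\sigma)\le1/2$. For each residue class $c$ of ranks modulo $D$, let
$W_c\ge0$ be the maximal partial sum, the empty sum included, of the variables
$(1-\theta/2-Y_{i_j})/\kappa$ in that class. These variables are independent.
By super-uniformity and \eqref{eq:kappa} with $t=\theta/\kappa$,
\[
\E\exp\{\theta(1-\theta/2-Y_{i_j})/\kappa\}\le1 .
\]
The maximal inequality for nonnegative supermartingales gives
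$\PP[W_c\ge x]\le e^{-\theta x}$. Let $W=D^{-1}\sum_cW_c$. Then
$(1-\theta/2)j-T_j\le\Delta W$ for all $j\le|N|$. By convexity,
$\E(W-x)_+\le e^{-\theta x}/\theta$ for $x\ge0$.

Let $k\in I(\sigma)$ satisfy $S_{k-d}\le\psi(k)$, and write $s=s_k$. The rank
$j=v_{k-d}$ has $j\ge v_k-\Delta$ and $T_j\le\Delta(s^2-3s)$. So
$(1-\theta/2)(v_k/\Delta-1)\le W+s^2-3s$, and
\[
\Big(1-\frac\theta2\Big)\Big(\frac{v_k}\Delta-s^2+\frac s2\Big)
\le W+1-\frac{5s}2+\frac{3s^2}{4\sigma}
\le W+1-\frac{7\sigma}4\le W-\frac{17\sigma}{12}.
\]
We used $5y/2-3y^2/4\ge7/4$ for $y=s/\sigma\in[1,2]$, and then $\sigma\ge3$. As
$1-\theta/2\ge3/4$ and $s\ge\sigma$, it follows that
$g(k)\le\frac4{3\sigma^2}(W-17\sigma/12)_+$. The integral in \eqref{eq:cell} is
therefore at most
\[
\frac4{3\sigma^2}\cdot\frac{2\sigma}3\,e^{-17/8}<\frac{0.107}\sigma<\frac\eta\sigma .
\]

\emph{Step 3: proof of \eqref{eq:cell} in case (b).} Here $\eta>0.2$. Let
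$\xi_j=1-h(1-\Phi(Z_{i_j}-\mu_{i_j}))$ and $M_j=\xi_1+\dots+\xi_j$. The $\xi_j$
are centered, at most $1$, and nondecreasing in $Z$. Since $\mu_{i_j}\le0$, we
have $M_j\ge j-T_j$. By (F2) and \eqref{eq:kappa},
$\E e^{tM_n}\le e^{\Delta nt^2/2}$ for $t>0$ and $n\le|N|$.

To pass to the maximum we use the argument of \citet{NW}. Let $z>0$, and let
$\tau$ be the first $j$ with $M_j\ge z$. The variable $e^{tM_j}\ind\{\tau\le j\}$
is bounded and nondecreasing in $Z$, so (F1) gives
\[
\E[e^{tM_{j+1}}-e^{tM_j};\tau\le j]\ge t\,\E[\xi_{j+1}e^{tM_j};\tau\le j]\ge0 .
\]
Summing over $j<n$ gives $\E e^{tM_n}\ge e^{tz}\,\PP[\tau\le n]$. Optimizing in
$t$, we obtain, for every real $n>0$,
\begin{equation}\label{eq:maxG}
\PP[j-T_j\ge z\text{ for some }j\le\min\{n,|N|\}]\le e^{-z^2/(2\Delta n)} .
\end{equation}

Let $k\in I(\sigma)$ satisfy $g(k)>x$ and $S_k\le\psi(k)$, and write $s=s_k$.
The integer $j=\lceil\Delta\{s^2(1+x)-s\}\rceil$ is at most $v_k$. It satisfies
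\[
j\le2\Delta\sigma^2(1+x),\qquad
j-T_j\ge\Delta(3s+xs^2)\ge\Delta\sigma(3+x\sigma).
\]
By \eqref{eq:maxG}, the probability in \eqref{eq:cell} is at most
\[
\exp\Big\{-\frac{(3+x\sigma)^2}{4(1+x)}\Big\}\le\exp\Big\{-\frac34(3+x\sigma)\Big\},
\]
because $\sigma\ge3$. The integral over $x$ is at most
$4e^{-9/4}/(3\sigma)<0.141/\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:need}]
Put $D=d+1$ and $z=\frac32\sqrt{D+1}-\gamma\sqrt2>0$. Let $n\to\infty$ through
multiples of $D$, and set $k_1=\lfloor n/\alpha\rfloor-n$ and
$m=\lfloor(2n-z\sqrt n)/\alpha\rfloor$. For large $n$ we have $m>k_1+2n$. The
list consists of the following parts, in order:
\begin{itemize}
\item $k_1$ non-nulls;
\item $n$ independent nulls;
\item $n/D$ further independent blocks, each made of $D$ copies of one null
$p$-value;
\item non-nulls up to position $m$.
\end{itemize}
All non-null $p$-values are $0$, so the sequence is $d$-dependent. The variables
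$\xi_n=(n-T_n)/\sqrt n$ and $\zeta_n=(2n-T_{2n})/\sqrt n$ converge jointly to a
centered Gaussian pair $(\xi,\zeta)$, with
$\mathrm{Var}\,\xi=\mathrm{Cov}(\xi,\zeta)=1$ and $\mathrm{Var}\,\zeta=D+1$. Let
$Q_n=\sqrt n\,(\FDP/\alpha-1)$. We show that $\liminf\E Q_n>0$.

Let $C_n=\{K\ge k_1+2n\}$. This is the event that $T_{2n}$ is at most
\[
\max_{k_1+2n\le k\le m}\psi(k)=2n-(z+\gamma\sqrt2+o(1))\sqrt n,
\]
so $C_n=\{\zeta_n\ge\frac32\sqrt{D+1}+o(1)\}$ with a deterministic $o(1)$. On
$C_n$ we have $\FDP\ge2n/m$, and hence $Q_n\ge z/2$.

Off $C_n$, we use that $v_k/k$ is nondecreasing for $k\le k_1+2n$. Fix
$y\in\mathbb R$ and let $j=\lfloor n+y\sqrt n/(1-\alpha)\rfloor$. Then
\[
\frac j{k_1+j}=\alpha\Big(1+\frac{y+o(1)}{\sqrt n}\Big),\qquad
\frac{\psi(k_1+j)-T_j}{\sqrt n}=\xi_n-y-\gamma+o_P(1).
\]
So for $\varepsilon>0$, outside an event of vanishing probability,
$\xi_n\ge y+\gamma+\varepsilon$ forces $K\ge k_1+j$, and then
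$Q_n\ge y-\varepsilon$ off $C_n$. Applying this on finite grids of $y$, and
using that $\xi_n$ is tight, we get
\begin{equation}\label{eq:Q}
Q_n\ge\frac z2\ind_{C_n}+(\xi_n-\gamma)\ind_{C_n^c}-o_P(1).
\end{equation}

Next we check that the negative parts of $Q_n$ are uniformly integrable. Always
$Q_n\ge-\sqrt n$. For $1\le y<\sqrt n$, let $j\le n$ be the least integer with
$j/(k_1+j)\ge\alpha(1-y/\sqrt n)$. Minimality gives
$\alpha(k_1+j)-j\ge\alpha k_1y/\sqrt n-1$. If $Q_n<-y$, then
$T_j>\psi(k_1+j)$. For all $n$ beyond a bound independent of $y$, this implies
\[
T_j-j>\{(1-\alpha)y/2-\gamma-2\}\sqrt n .
\]
Since $\mathrm{Var}\,T_j\le n$, Chebyshev's inequality gives
$\PP[Q_n<-y]=O(y^{-2})$ uniformly in large $n$.

We may therefore apply Fatou's lemma to \eqref{eq:Q}. Let
$C=\{\zeta\ge\frac32\sqrt{D+1}\}$. Then $\PP[C]=1-\Phi(3/2)>0.0668$ and
$\E[\xi;C]=\Phi'(3/2)/\sqrt{D+1}$, where $\Phi'(3/2)<0.1296$. As $D+1\ge3$,
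\begin{align*}
\liminf\E Q_n&\ge\frac z2\PP[C]-\E[\xi;C]-\gamma\PP[C^c]\\
&\ge0.0501\sqrt{D+1}-\frac{0.1296}{\sqrt{D+1}}-\gamma
\ \ge\ 0.0069\sqrt{D+1}-\gamma\ >\ 0 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:conj}]
Let all hypotheses be null, and take
$h(u)=\alpha+(1-\alpha)q^{-1}\ind\{u>1-q\}$ with $0<q<1$. Then $K$ is the number
of $p$-values before the first one that exceeds $1-q$, capped at $m$. Let
$m\to\infty$ and then $q\to0$. We have $qK\Rightarrow\Gamma_1$ and
$qC\to(1-\alpha)^2$. The left side of \eqref{eq:conj} thus tends to
\[
\alpha\,\E\frac{\Gamma_1}{(1-\alpha)^2+\alpha\Gamma_1}=\alpha\,\E\frac1X,
\qquad X=(1-\alpha)^2+\alpha\Gamma_2 .
\]
The variable $X$ has mean $\nu=1+\alpha^2$, variance $2\alpha^2$ and third
central moment $4\alpha^3$. By the Cauchy--Schwarz inequality,
\[
\E\frac1X=\frac1\nu+\frac1{\nu^2}\E\frac{(X-\nu)^2}X
\ge\frac1\nu+\frac{(2\alpha^2)^2}{\nu^2\,\E[X(X-\nu)^2]}
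=\frac1\nu+\frac{2\alpha^2}{\nu^2(1+\alpha)^2}.
\]
This exceeds $1$ when $(1+\alpha^2)(1+\alpha)^2<2$, which holds for
$\alpha\le1/3$.
\end{proof}

From here on $K=\hk_F$. We use the following bound for a super-uniform $p$ and
any event $E$:
\begin{equation}\label{eq:rearr}
\E[p;E]=\int_0^1\PP[\{p>u\}\cap E]\,du\ge\int_0^1(\PP[E]-u)_+\,du=\tfrac12\PP[E]^2 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{le:quad}]
For $a\le k\le b$ put
\[
\pi_k=\PP[K=k],\qquad f_k=\pi_kv_k/k,\qquad w_k=v_k/k^2,\qquad x_k=\log(kv_k),
\]
and let $w_k=0$ for other $k$. We must show that $f=\sum_kf_k$ is at most
$\alpha(2+x_b-x_a)$.

Let $W_i=w_K\ind\{K\ge i\}$. Since $\sum_{i\le K}p_i\le\alpha K$, we have
$\sum_{i\in N}\E[p_iW_i]\le\alpha\E[Kw_K]=\alpha f$. Applying \eqref{eq:rearr}
to $E=\{W_i>t\}$ and integrating over $t$ gives
$\E[p_iW_i]\ge\frac12\E\min\{W_i,W_i'\}$, where $W_i'$ is an independent copy.
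For $a\le k\le l\le b$ we have $\min\{w_k,w_l\}\ge v_k/l^2$. Hence
\[
\alpha f\ge\frac12\sum_{k,l}\pi_k\pi_l\,v_{\min\{k,l\}}\min\{w_k,w_l\}
\ge\frac12\sum_{k,l}f_kf_l\,e^{-|x_k-x_l|}=\int_{x_a}^\infty u(x)^2\,dx,
\]
where $u(x)=\sum_{k:\,x_k\le x}f_ke^{x_k-x}$. For $x\ge x_b$ we have
$u(x)=u(x_b)e^{x_b-x}$. Therefore
\[
f=\int_{x_a}^{x_b}u+u(x_b),\qquad
\alpha f\ge\int_{x_a}^{x_b}u^2+\tfrac12u(x_b)^2 .
\]
The Cauchy--Schwarz inequality now gives $f^2\le(x_b-x_a+2)\,\alpha f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:arb}]
The upper bound is Lemma~\ref{le:quad} with $a=i_1$ and $b=m$. The lower bound
is trivial for $m\le3$, so let $m\ge4$. Put $s=\lfloor m/2\rfloor$,
$\delta=1-e^{-\alpha s}$ and $N=\{1\}\cup\{s+1,\dots,2s\}$. By convexity,
$-\log(1-\delta x)\le\alpha sx$ for $0\le x\le1$.

Let $p_1$ be uniform and $U=p_1/\delta$. If $U\le1$, toss a coin that shows
heads with probability $U$. The nulls $s+1,\dots,2s$ share one $p$-value. It
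equals $\delta U^2/2$ on heads, and is otherwise drawn independently and
uniformly from $(\delta/2,1)$. Since $\PP[\text{heads},\,U\le u]=\delta u^2/2$
for $u\le1$, this common value is uniform on $[0,1]$. On heads, set
$p_2=\dots=p_s=0$. On tails, set $p_i=0$ for $2\le i\le\lceil sU\rceil$. All
remaining non-null $p$-values equal $1$.

On tails, $K\ge\lceil sU\rceil$, with equality if $\lceil sU\rceil<s$. In either
case $\FDP\ge1/\lceil sU\rceil$. The contribution to the FDR is at least
\[
\delta\int_0^1\frac{1-u}{\lceil su\rceil}\,du
\ge\frac\delta s\Big(\sum_{k=1}^s\frac1k-1\Big)\ge\frac\delta s\Big(\log\frac m2-1\Big).
\]
On heads with $U\ge u_0=\sqrt{2/s}$, let $L=2(1-U)/U^2\le s$. Then
$S_{s+\lfloor L\rfloor}\le\alpha s(U+LU^2/2)=\alpha s$. So
$s+\lfloor L\rfloor\le K\le2s$, and $\FDP\ge L/(s+L)\ge L/s-L^2/s^2$. The
contribution is at least
\[
\frac\delta s\int_{u_0}^1\Big(\frac2u-2-\frac4{su^3}\Big)du
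\ge\frac\delta s\Big(\log\frac s2-3\Big)\ge\frac\delta s\Big(\log\frac m6-3\Big).
\]
Finally, $\delta/(s\alpha)\to1$ as $\alpha\to0$, and $4+\log12<7$.
\end{proof}

The proof of Theorem~\ref{th:local} uses three more estimates. Put
$\beta_j=\sup_{t>0}\PP[T_j\le t]/t$.

\begin{lemma}\label{le:three}
Under $(\mathrm L_d)$ the following hold.
\begin{itemize}
\item[(i)] If $T$ is the sum of $Y_i$ over any $j$ nulls, then
$\PP[T\le t]\le2t/j$. Hence $\beta_j\le\min\{1,2/j\}$.
\item[(ii)] $\E[1/K;\,K\ge i_j+d]\le\alpha\beta_j$.
\item[(iii)] $\E[(v_K-2d-1)_+/\max\{K,1\}]\le(e-1)\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) With $E=\{T\le t\}$, \eqref{eq:rearr} gives
$t\,\PP[E]\ge\E[T;E]\ge j\,\PP[E]^2/2$. Also $T_j\ge p_{i_1}$, so $\beta_j\le1$.

(ii) We may assume $b=i_j+d\le m$. Let $k^*$ be the first maximizer of
$\alpha k-\sum_{i=b+1}^kY_i$ over $b\le k\le m$. It is a function of
$(p_i)_{i>b}$, so it is independent of $T_j$. If $K\ge b$, then
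\[
S_b\le\alpha K-\sum_{i=b+1}^KY_i\le\alpha k^*-\sum_{i=b+1}^{k^*}Y_i .
\]
Thus $S_{k^*}\le\alpha k^*$, which gives both $K\ge k^*$ and $T_j\le\alpha k^*$.
The expectation is therefore at most
$\E[\ind\{T_j\le\alpha k^*\}/k^*]\le\alpha\beta_j$.

(iii) Let $D=d+1$, and suppose $j=v_K\ge2D$. Put $q=\lfloor j/D\rfloor\ge2$, so
that $j-2d-1\le D(q-1)$. Let $T^{(c)}_q$ be the sum of the first $q$ null $Y_i$
in the residue class $c$ of ranks modulo $D$. We have
$\alpha K\ge T_j\ge\sum_cT_q^{(c)}$. The inequality between arithmetic and
harmonic means gives
\[
\frac{j-2d-1}{\alpha K}\le\frac1D\sum_c\frac{q-1}{T_q^{(c)}} .
\]
Within a class the terms are independent and stochastically at least standard
exponential. It therefore suffices to show that $\E M=e-1$, where
$M=\sup_{q\ge2}(q-1)/\Gamma_q$.

The law of large numbers gives $M\ge1$. For $x\ge1$, the event in (F3) requires
no arrival before time $1/x$. Restarting the Poisson process at that time gives
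$1-1/x=e^{-1/x}\,\PP[M\le x]$. Hence
\[
\E M=1+\int_1^\infty\{1-(1-1/x)e^{1/x}\}\,dx
=1+\big[x-xe^{1/x}\big]_1^\infty=e-1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:local}]
\emph{Lower bounds.} Any $d+1$ variables are $d$-dependent, so
Theorem~\ref{th:arb} gives $c_d\ge2\log(d+1)-7$. For $d=1$, take two nulls and
$\delta=1-e^{-2\alpha}$. Let $p_2=\delta-p_1$ if $p_1\le\delta$, and $p_2=p_1$
otherwise. On $\{p_1\le\delta\}$ we have $S_2\le2\alpha$. So $\FDR\ge\delta$,
and $\delta/\alpha\to2$ as $\alpha\to0$.

\emph{Reduction to few nulls.} By Lemma~\ref{le:three}(iii), the nulls of rank
above $2d+1$ contribute at most $(e-1)\alpha$ to the FDR. Relabeling them as
non-null preserves $(\mathrm L_d)$. We may thus assume $1\le|N|\le2d+1$, and add
$e-1$ at the end. For a set $\mathcal A$ of positive indices, write
$F(\mathcal A)=\alpha^{-1}\E[v_K/K;K\in\mathcal A]$.

\emph{Explicit bounds.} By Lemma~\ref{le:quad}, $F(\{k<d\})\le2+2\log d$, and
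this term is absent when $d=1$. Next, with $b_j=\max\{i_j,d\}$, we have
$\alpha F(\{k\ge d\})=\sum_j\E[1/K;K\ge b_j]$. The event $K\ge i_j+d$
contributes at most $\alpha\beta_j$ to the $j$th term, by
Lemma~\ref{le:three}(ii). The event $b_j\le K<i_j+d$ contributes at most
\[
\frac{\PP[T_j\le\alpha(i_j+d-1)]}{b_j}\le\Big(2-\frac1d\Big)\alpha\beta_j .
\]
So $F(\{k\ge d\})\le(3-1/d)\sum_j\beta_j$. By Lemma~\ref{le:three}(i),
$\sum_j\beta_j\le1+2\log(3d)$, and therefore
\[
c_d\le2+2\log d+3+6\log(3d)+e-1\le8\log d+14 .
\]
If $d=1$, then $T_3\ge Y_{i_1}+Y_{i_3}$ is stochastically at least $\Gamma_2$,
whose density is at most $1/e$. Hence $\beta_3\le1/e$, and
$c_1\le2(2+1/e)+e-1<6.5$.

\emph{The leading constant.} Let $G=\lfloor\log_2|N|\rfloor$. Put
$a_\ell=i_{2^\ell}$ for $0\le\ell\le G$, and $a_{G+1}=m+1$. \emph{Level} $\ell$
is the set of indices in $[a_\ell,a_{\ell+1})$; on it,
$2^\ell\le v_k<2^{\ell+1}$. Its \emph{front} consists of the indices below
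$a_\ell+d$, and its \emph{back} of the rest. By Lemma~\ref{le:three}(i) and
(ii), each back has $F\le2^{\ell+1}\beta_{2^\ell}\le4$.

Call a level \emph{long} if its back is nonempty, that is, if
$a_{\ell+1}>a_\ell+d$. Call level $\ell$ \emph{covered} if some level $\ell'$
with $\ell-29\le\ell'\le\ell-2$ is long.

Let $\ell$ be covered by $\ell'$. The nulls of rank at most $2^{\ell'}$ are
independent of those with ranks in $[2^{\ell-1},2^\ell]$, because
$a_{\ell-1}>a_{\ell'}+d$. These two groups have at least $2^{\ell-29}$ and
$2^{\ell-1}$ members. Applying Lemma~\ref{le:three}(i) to each gives
$\PP[T_{2^\ell}\le t]\le2^{32}t^2/4^\ell$. So $U_\ell=2^{\ell+1}/T_{2^\ell}$
satisfies $\PP[U_\ell\ge y]\le2^{34}/y^2$, and $\E(U_\ell-2^{36})_+\le1/4$. When
$K$ lies in level $\ell$, we have $v_K/(\alpha K)\le U_\ell$. Therefore
\begin{equation}\label{eq:cov}
F(\text{all covered levels})\le2^{36}+\tfrac14\,\#\{\text{covered levels}\}.
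\end{equation}

Now consider a maximal run of consecutive uncovered levels. Only its last two
levels can be long, since a long level $\ell$ covers $\ell+2$. The run thus has
at most two nonempty backs. Its fronts form at most two intervals, each a union
of fronts of consecutive levels. Apply Lemma~\ref{le:quad} to each interval,
using $\log(b/a)\le\sum_{k=a}^b1/k$. This gives
\begin{equation}\label{eq:run}
F(\text{run})\le12+(\log2)\,\#\{\text{levels in the run}\}
+\sum_{k\text{ in its fronts}}\frac1k .
\end{equation}

If $\ell-1$ is uncovered and $\ell$ is covered, then $\ell-2$ must be long, and
it covers $\ell,\dots,\ell+27$. Two consecutive runs are therefore separated by
at least $28$ covered levels. Since $28(\log2-1/4)>12$, charging $\log2$ rather
than $1/4$ to each covered level pays for the constant $12$ in every run but
one. The fronts contain at most $(G+1)d$ indices in all. Adding \eqref{eq:cov}
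and \eqref{eq:run} over all runs gives
\[
F(\{1,\dots,m\})\le2^{36}+12+(G+1)\log2+1+\log\{(G+1)d\}.
\]
Since $2^{G+1}\le6d$, the right side is at most $2\log d+\log\log(3d)$ plus an
absolute constant.
\end{proof}

\end{document}
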